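# Abelian schemes from local systems of rank two and three, without a hypothesis on Frobenius traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamoorthy and Lam proved that an irreducible rank 3 local system on a curve over a number field, with trivial determinant and infinite monodromy at a cusp, comes from an abelian scheme if its Frobenius traces lie in a totally real number field. We replace the trace hypothesis by self-duality, which is necessary, in three situations. These include $\mathbb P^1_{\mathbb Q}$ minus rational points for every odd $\ell$, and all curves over totally real or CM fields under a residual irreducibility condition. We obtain the corresponding cases of the relative Fontaine–Mazur conjecture in rank 2. The new tool is a large sieve argument that bounds the trace field.

## 1. Introduction

Let $U$ be a smooth, geometrically connected, affine curve over a number field $K$. The relative Fontaine–Mazur conjecture [LZ, Pe] predicts that a geometrically irreducible $\overline{\mathbb Q}_\ell$-local system on $U$ comes from geometry, up to a twist by a character of $G_K$. Call a cusp of $U$ *bad* if the geometric monodromy around it is infinite.

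### Known results

The following theorem is due to Snowden–Tsimerman [ST] for rational traces, and to Krishnamoorthy–Yang–Zuo in general.

**Theorem KYZ** [KYZ]. *Let $M$ be a geometrically irreducible rank 2 local system on $U$ with a bad cusp and with cyclotomic determinant (in our conventions, $\overline{\mathbb Q}_\ell(-1)$). If the Frobenius traces of $M$ on an integral model lie in a number field, then $M$ is a summand of $R^1f_*\overline{\mathbb Q}_\ell$ for an abelian scheme $f$ over $U$.*

Krishnamoorthy–Lam [KL] treat an irreducible rank 3 local system $L$ with trivial determinant and a bad cusp. If its traces lie in a totally real number field, they show that, after shrinking $U$, it is a summand of $R^2f_*\overline{\mathbb Q}_\ell(1)$ for an abelian scheme $f$.

All these results assume that the trace field is finite over $\mathbb Q$. The introduction of [KYZ] singles this out as the remaining obstacle, one that "seems to be quite difficult in general". Shimizu [Sh2] proved finiteness assuming the Generalized Riemann Hypothesis and conjectures on geometric Galois representations. There are unconditional results for cohomologically rigid local systems [KL2]. We assume neither GRH nor rigidity.

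### New results

An irreducible self-dual $L$ of rank 3 with trivial determinant has monodromy in $\mathrm{SO}_3=\mathrm{PGL}_2$. So $L=\operatorname{Ad}\rho$ for some $\rho:\pi_1(U)\to \mathrm{PGL}_2(\overline{\mathbb Z}_\ell)$. Let $\bar\rho$ be its reduction. A subgroup of $\mathrm{PGL}_2(\overline{\mathbb F}_\ell)$ is *irreducible* if it fixes no point of $\mathbb P^1(\overline{\mathbb F}_\ell)$.

**Theorem A.** *Let $L=\operatorname{Ad}\rho$ be an irreducible self-dual rank 3 local system on $U$, with trivial determinant and a bad cusp. Assume one of the following.*

* **(a)** *$K=\mathbb Q$, $U$ is $\mathbb P^1$ minus finitely many rational points, and $\ell$ is odd.*
* **(b)** *$K$ is totally real or CM, $\ell\ge7$ is unramified in $K$, and $\bar\rho(\pi_1(U_{\bar K}))$ is irreducible.*
* **(c)** *$K$ is totally real and $\ell$ is odd. The representation $\bar\rho$ is upper triangular, and the ratio of its diagonal entries is nontrivial on $\pi_1(U_{K(\zeta_\ell)})$. At each real place, $U$ has a real point where $\rho$ is nontrivial on complex conjugation.*
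* **(d)** *$K$ and $\ell$ are arbitrary, and the Frobenius traces of $L$ lie in a number field.*

*Then the Frobenius traces of $L$ on a suitable integral model generate a totally real number field. Moreover, there is an abelian scheme $f:B\to U$, over all of $U$, such that $L$ is a summand of $R^2f_*\overline{\mathbb Q}_\ell(1)$.*

**Corollary B.** *Let $M$ be an irreducible rank 2 local system on $U$ with a bad cusp. Suppose that its projectivization satisfies (a), (b) or (c). Then a twist of $M$ by a character of $G_K$ is a summand of $R^1f_*\overline{\mathbb Q}_\ell$ for an abelian scheme $f$ over $U$. No twist is needed if $\det M=\overline{\mathbb Q}_\ell(-1)$.*

The hypotheses of [KL] imply self-duality, by purity and Chebotarev. So (d) recovers their theorem, without shrinking $U$. The substance of this paper is (a)–(c), where nothing is assumed about traces. Case (c) uses the recent preprint [DT]. We do not remove the trace hypothesis over arbitrary number fields, and we still need a bad cusp.

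### Method

As in Deligne [De3] and Shimizu [Sh2], we show that the trace field eventually stops growing. Suppose $\sigma\in\operatorname{Aut}(\mathbb C)$ fixes the traces in characteristics below $p$ and moves one in characteristic $p$. We find many automorphic fibres $\pi_n$ for which $\pi_n\boxtimes{}^\sigma\pi_n$ is cuspidal on $\mathrm{GL}_4$. At primes just below $p$, the signs of their coefficients do not depend on $n$. A large sieve in the style of Linnik and Duke–Kowalski [DK] shows that this is impossible.

The passage from rank 3 to rank 2 follows [KL]. Automorphy of fibres was used in [Sh1] to construct compatible systems.

## 2. Reduction to bounding traces

Fix an isomorphism $\iota:\overline{\mathbb Q}_\ell\cong\mathbb C$ and use it to identify the two fields. Frobenius elements are geometric, $\varepsilon$ is the cyclotomic character, and $\Delta_Y$ is the geometric fundamental group of $Y$. All coefficients lie in a finite extension $E_0/\mathbb Q_\ell$, with ring of integers $\mathcal O$.

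A *lift* of a projective representation always means a rank 2 lift with determinant $\varepsilon^{-1}$. Two lifts differ by a quadratic character.

By Grothendieck's monodromy theorem, the logarithm of monodromy at a bad cusp is a nonzero nilpotent element of $L$, on which the decomposition group acts by $\varepsilon$. So on that group $\rho$, and any lift of it, have the respective forms

$$\begin{pmatrix}\varepsilon&\beta\\0&1\end{pmatrix},\qquad \psi\otimes\begin{pmatrix}1&*\\0&\varepsilon^{-1}\end{pmatrix}\quad(\psi^2=1),\tag{1}$$

with $\beta$ nonzero on inertia. The Zariski closure of $\rho(\Delta_U)$ is reductive and contains a nontrivial unipotent element. Hence it is $\mathrm{PGL}_2$.

**Definition.** A *tower* consists of a finite extension of $K$, again written $K$, and the following data over it.

1. Smooth geometrically connected curves $C\to V_1\to V_0\to U$. The first map is nonconstant and the others are finite étale. Every quadratic character of $\Delta_{V_0}$ is trivial on $\Delta_{V_1}$.
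2. A lift $M$ of $\rho|_{V_0}$.
3. A finite étale map $h:C\to\operatorname{Spec}K[T,1/P]$, of degree $d$, with $0\ne P\in\mathbb Z[T]$.

Any nonconstant function on $C$ gives such an $h$ after shrinking $C$. Write $\Phi(\Delta)$ for the intersection of the kernels of the quadratic characters of a profinite group $\Delta$.

**Lemma 2.1.** *Suppose $x_0\in U(K)$ and $\rho_{x_0}$ has a lift $\tau$. Then there are $V_1,V_0,M$ as above, over $K$, such that $V_1$ has a $K$-point above $x_0$ and the reduction of $M$ is the pullback of $\bar\tau$ from $\operatorname{Spec}K$.*

*Proof.* Let $s:G_K\to\pi_1(U)$ be the section given by $x_0$. The group $\Gamma=\ker(\mathrm{SL}_2(\mathcal O)\to \mathrm{SL}_2(\mathcal O/\ell^2))$ embeds as an open normal subgroup of $\mathrm{PGL}_2(\mathcal O)$. Put $\Delta_0=\Delta_U\cap\rho^{-1}(\Gamma)$. Let $V_0$ and $V_1$ correspond to $\Delta_0\rtimes s(G_K)$ and $\Phi(\Delta_0)\rtimes s(G_K)$. Define $M$ by $\delta s(g)\mapsto\rho(\delta)\tau(g)$, viewing $\rho(\delta)$ in $\Gamma$. ∎

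The obstruction to lifting $\rho_{x_0}$ lies in $\operatorname{Br}(K)[2]$ and dies over a finite extension. So towers always exist.

Fix a tower. For a sufficiently divisible multiple $N$ of $2\ell\operatorname{disc}K$, it spreads out over $\mathcal O_K[1/N]$ [Pe, Prop. 6.1]. We may assume that the models $\mathcal C,\mathcal V_i,\mathcal U$ have smooth compactifications with étale boundary. By specialization of the tame fundamental group, on every fibre the sheaves are tame, the geometric monodromy is unchanged, bad cusps remain bad, and condition 1 holds. We enlarge $N$ freely.

For a point $y$ of $\mathcal V_0$, $\mathcal V_1$ or $\mathcal C$ with values in a finite field $k$, put

$$t(y)=\operatorname{tr}(\mathrm{Frob}_y\mid M),\qquad \theta(y)=t(y)^2/\#k=1+\operatorname{tr}(\mathrm{Frob}_y\mid L).$$

Let $\mathfrak r\nmid N$ be a prime of $K$, with residue field $k_{\mathfrak r}$, and let $\sigma\in\operatorname{Aut}(\mathbb C)$. By [La, VII.6], the traces are algebraic, and there is a *companion* $M^\sigma_{\mathfrak r}$ on $\mathcal V_{0,\mathfrak r}$. It is pure of weight 1, with determinant $\varepsilon^{-1}$ and traces $\sigma t(y)$. In particular

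$$\sigma t(y)\in\mathbb R,\qquad |\sigma t(y)|\le2\sqrt{\#k}.\tag{2}$$

**Lemma 2.2.** *Let $\rho_1,\rho_2:\pi_1(Y)\to \mathrm{PGL}_2(\overline{\mathbb Q}_\ell)$, with $\rho_1(\Delta_Y)$ Zariski dense. If $\operatorname{Ad}\rho_1\cong\operatorname{Ad}\rho_2$ on an open subgroup $\Delta$ of $\Delta_Y$, then $\rho_1$ and $\rho_2$ are conjugate.*

*Proof.* Shrink $\Delta$ so that it is normal in $\pi_1(Y)$. By Schur's lemma an intertwiner preserves the quadratic form up to a scalar. So we may conjugate to get $\rho_1=\rho_2$ on $\Delta$. Then $\rho_1(g)^{-1}\rho_2(g)$ centralizes the dense subgroup $\rho_1(\Delta)$, and is therefore trivial. ∎

**Lemma 2.3.** *After enlarging $N$, the following holds for all $\mathfrak r\nmid N$ and all $\sigma$. If $\sigma$ fixes $\theta(y)$ for every $y\in\mathcal C_{\mathfrak r}(k_{\mathfrak r})$, then there is a sign $\eta_{\mathfrak r}$ such that $M^\sigma_{\mathfrak r}\cong M\otimes\eta_{\mathfrak r}^{\deg}$ on $\mathcal V_{1,\mathfrak r}$.*

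*Proof.* Put $q=\#k_{\mathfrak r}$ and $L'=\operatorname{Ad}M^\sigma_{\mathfrak r}$. On $\mathcal C_{\mathfrak r}$, the sheaves $L$ and $L'$ have conjugate $L$-functions, hence equal Euler characteristics. By the Grothendieck–Ogg–Shafarevich formula, $L'$ is tame. So the Betti numbers of $L\otimes L'$ are bounded independently of $\mathfrak r$ and $\sigma$. By hypothesis and [De2],

$$\sum_{y\in\mathcal C_{\mathfrak r}(k_{\mathfrak r})}\operatorname{tr}(\mathrm{Frob}_y\mid L\otimes L')=\sum_y\operatorname{tr}(\mathrm{Frob}_y\mid L\otimes L)=q+O(\sqrt q).$$

For large $q$ this forces $H^2_c(L\otimes L')\neq0$. Thus $L$ and $L'$ are geometrically isomorphic on $\mathcal C_{\mathfrak r}$. Lemma 2.2 gives $M^\sigma_{\mathfrak r}\cong M\otimes\chi$ on $\mathcal V_{0,\mathfrak r}$, and determinants give $\chi^2=1$. By condition 1, $\chi$ is geometrically trivial on $\mathcal V_{1,\mathfrak r}$. ∎

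**Proposition 2.4.** *Suppose a number field $E$ contains $\theta(y)$ for all $\mathfrak r\nmid N$ and all $y\in\mathcal C_{\mathfrak r}(k_{\mathfrak r})$. Then the conclusions of Theorem A hold over the original base field.*

*Proof.* Choose a finite extension $K'/K$ over which a bad cusp of $V_1$ is rational, and put $W=V_{1,K'}$. Let $\sigma$ fix $E$, and let $\mathfrak r'\mid\mathfrak r$ be a prime of $K'$ of residue degree $e$ over $\mathfrak r$.

At the reduction of that cusp, the semisimplified local representation of $M$ is $\psi\oplus\psi\varepsilon^{-1}$, by (1). A Frobenius lift has trace $\pm(1+\#k_{\mathfrak r'})$ on it. The semisimplified local representations of companions are $\sigma$-conjugate [De1, Thm. 9.8]. This trace is rational and nonzero, so $\eta_{\mathfrak r}^e=1$.

Hence $\sigma$ fixes all Frobenius traces of $M$ on the model of $W$, and these traces lie in $E$. By Theorem KYZ, $M|_W$ is a summand of the first cohomology sheaf $\mathcal H$ of an abelian scheme over $W$.

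Let $g$ be the finite étale map from $W$ to the original curve $U$. The Weil restriction $B_0$ of this abelian scheme along $g$ has first cohomology $g_*\mathcal H$. We have split inclusions

$$L\subset g_*g^*L\subset g_*(\mathcal H\otimes\mathcal H)(1)\subset(g_*\mathcal H)^{\otimes2}(1).$$

By Künneth, we can take $B=B_0\times_UB_0$.

Finally, let $\sigma$ fix $E$. On a fibre of the model of the original curve, the $\sigma$-companion of $L$ is irreducible and self-dual, with trivial determinant. It agrees with $L$ on the cover $W$, so it is isomorphic to $L$ by Lemma 2.2. Thus the traces of $L$ lie in $E$. They are totally real by purity and self-duality. ∎

This proves case (d), using any tower.

## 3. The sieve

Let $F$ be a number field and let $\tau:G_F\to \mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ have determinant $\varepsilon^{-1}$. Call $\tau$ *$N$-automorphic* if there is a cuspidal representation $\pi$ of $\mathrm{GL}_2(\mathbb A_F)$ with the following properties.

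* It is regular algebraic of weight zero and has trivial central character.
* If $r\nmid N$ is a rational prime above which $\tau$ is unramified, then for each $w\mid r$ the component $\pi_w$ is unramified, with Hecke eigenvalue $\operatorname{tr}\tau(\mathrm{Frob}_w)$.

By [Cl, Thm. 3.13], such a $\pi$ has a conjugate ${}^\sigma\pi$ for every $\sigma\in\operatorname{Aut}(\mathbb C)$. It is cuspidal of weight zero, with the same conductor and with conjugate Hecke eigenvalues.

Fix a tower. For an integer $n$ with $P(n)\neq0$, write $h^{-1}(n)=\operatorname{Spec}K_n$. Let $M_n$ and $\rho_n$ be the restrictions of $M$ and $\rho$ to this fibre. Call $(m,n)$ *generic* if $K_{m,n}=K_m\otimes_KK_n$ is a field and $(\rho_m,\rho_n)(G_{K_{m,n}})$ is Zariski dense in $\mathrm{PGL}_2\times \mathrm{PGL}_2$.

**Theorem 3.1.** *Suppose that $M_m|_{G_{K_{m,n}}}$ is $N$-automorphic for all generic pairs of sufficiently large positive integers, with $N$ fixed. Then the numbers $\theta(y)$, for $y\in\mathcal C(\mathbb F_p)$ and primes $p\nmid N$, generate a number field.*

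Here $K$ is arbitrary. The proof uses the density of the geometric monodromy, but not the bad cusp. We need two lemmas.

**Lemma 3.2.** *Only $O(H^{3/2}\log H)$ pairs of integers in $[1,2H]^2$ are not generic.*

*Proof.* Put $Y=\operatorname{Spec}K[T,1/P]$. Consider the image of $\pi_1(Y\times Y)$ acting on the sum of the two pullbacks of $h_*(L\oplus\overline{\mathbb Q}_\ell)$. It is a compact $\ell$-adic Lie group. By Serre's form of Hilbert irreducibility [Se1, §10.6], specialization preserves this image outside a thin subset of $K^2$. Pairs outside that set are generic, since $C\times C$ is connected and has dense monodromy in $\mathrm{PGL}_2\times \mathrm{PGL}_2$. A thin subset of $K^2$ meets $\mathbb Q^2$ in a thin set, and Cohen's bound applies [Se2, §§3.2, 3.4]. ∎

**Lemma 3.3.** *Fix integers $b,D$. Let $F$ be an extension of degree at most $D$ of some $\mathbb Q_r$. Let $\mu$ be a smooth $b$-dimensional representation of its Weil group, whose traces on inertia lie in $E_0$. Then $\mu$ becomes unramified over an extension of bounded degree, and its conductor exponent is bounded. The bounds depend only on $b,D,E_0$.*

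*Proof.* The eigenvalues of inertia are roots of unity of degree at most $b$ over $E_0$, and there are finitely many of these. So $\mu(I_F)$ has bounded exponent, and hence bounded order by Burnside's theorem. The subgroup generated by $\ker\mu|_{I_F}$ and a Frobenius lift cuts out the required extension. For large $r$ this extension is tame. For each of the remaining $r$, only finitely many fields occur. ∎

*Proof of Theorem 3.1.* Suppose the conclusion fails. Then for arbitrarily large primes $p$ there are $\sigma\in\operatorname{Aut}(\mathbb C)$ and $y_0\in\mathcal C(\mathbb F_p)$ such that

$$\sigma\text{ fixes }\theta\text{ on }\mathcal C(\mathbb F_r)\text{ for all primes }r<p,\qquad\sigma\theta(y_0)\ne\theta(y_0).\tag{3}$$

All constants below are independent of $p$, $\sigma$ and $y_0$. Put $H=p^5$ and

$$I_0=\{n\in\mathbb Z:\ H<n\le2H,\ n\equiv h(y_0)\bmod p\},\qquad |I_0|=p^4.$$

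Write $|\mathfrak a|$ for the norm of an ideal of $\mathcal O_K$. For $n\in I_0$ and a prime $\mathfrak r\nmid N$, define

$$a_n(\mathfrak r)=\sum_{y\in\mathcal C_{\mathfrak r}(k_{\mathfrak r}),\ h(y)=n}\frac{t(y)\,\sigma t(y)}{|\mathfrak r|}.$$

The sum is empty if $\mathfrak r\mid P(n)$. Set $a_n(\mathfrak r)=0$ for $\mathfrak r\mid N$, and extend $a_n$ to a multiplicative function supported on squarefree ideals. By (2), $a_n(\mathfrak r)\in[-4d,4d]$.

**Step 1: many fibres are biased in the same direction.**

Let $R$ contain one prime of $K$ above each rational prime in $(p/2,p)$ that splits completely in $K$. Then $|R|\gg p/\log p$. For $\mathfrak r\in R$, Lemma 2.3 and (3) give a sign $\eta_{\mathfrak r}$, independent of $n$, such that

$$u_n(\mathfrak r):=\eta_{\mathfrak r}a_n(\mathfrak r)=\sum_{h(y)=n}\theta(y)\in[0,4d].$$

Put $r=|\mathfrak r|$. By [De2], the sum of $\theta$ over $\mathcal C_{\mathfrak r}(k_{\mathfrak r})$ is $r+O(\sqrt r)$. Each class modulo $r$ contains $p^4/r+O(1)$ elements of $I_0$. So for large $p$ the mean of $u_n(\mathfrak r)$ over $I_0$ is at least $3/4$.

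It follows that at least $p^4/(16d)$ elements $n\in I_0$ satisfy $\sum_{\mathfrak r\in R}u_n(\mathfrak r)\ge|R|/2$. For each of them,

$$\#\{\mathfrak r\in R:\ u_n(\mathfrak r)\ge1/4\}\ge|R|/(16d).\tag{4}$$

Join two such integers by an edge if they do not form a generic pair. By Lemma 3.2 there are $O(p^{15/2}\log p)$ edges. By Turán's theorem, a graph with $v$ vertices and $e$ edges has an independent set of size at least $v^2/(v+2e)$. We obtain a set $I_1$ of integers satisfying (4), with all distinct pairs generic, and with

$$|I_1|\gg p^{1/2}/\log p.$$

**Step 2: cuspidal representations of $\mathrm{GL}_4$.**

Let $m\ne n$ lie in $I_1$. Let $\pi_m,\pi_n$ be the automorphic representations over $K_{m,n}$ attached to $M_m,M_n$. By genericity they are not dihedral, so neither are their conjugates.

The point $(y_0,y_0)$ defines a degree one place of $K_{m,n}$. At this place $\operatorname{Ad}\pi_m$ and $\operatorname{Ad}{}^\sigma\pi_m$ have different traces, by (3). So ${}^\sigma\pi_m$ is not a twist of $\pi_m$, and the same holds for $n$.

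Ramakrishnan [Ra, Thm. M] proves that the tensor product of two cuspidal representations of $\mathrm{GL}_2$ is automorphic, with the expected local factors. It is cuspidal if they are non-dihedral and not twists of each other. Therefore

$$\Pi_m=\pi_m\boxtimes{}^\sigma\pi_m,\qquad\Pi_n=\pi_n\boxtimes{}^\sigma\pi_n$$

are cuspidal on $\mathrm{GL}_4$ over $K_{m,n}$. They are self-dual, with trivial central character.

Call $\{m,n\}$ *exceptional* if $\Pi_m\cong\Pi_n$. In that case, exterior squares of Satake parameters give

$$\operatorname{Ad}\pi_m\boxplus\operatorname{Ad}{}^\sigma\pi_m\cong\operatorname{Ad}\pi_n\boxplus\operatorname{Ad}{}^\sigma\pi_n.$$

The summands are cuspidal [GJ] and unique up to order [JS]. Genericity excludes $\operatorname{Ad}\pi_m\cong\operatorname{Ad}\pi_n$. Hence $\operatorname{Ad}\pi_m\cong\operatorname{Ad}{}^\sigma\pi_n$.

Suppose $\{m,n\}$ and $\{m',n\}$ are both exceptional, with $m\ne m'$. Let $F$ be a field quotient of $K_m\otimes_KK_{m'}\otimes_KK_n$. At almost all places of $F$, the traces of $\operatorname{Ad}\rho_m$ and $\operatorname{Ad}\rho_{m'}$ both equal the $\sigma$-conjugate of the trace of $\operatorname{Ad}\rho_n$. By Chebotarev, this contradicts the genericity of $(m,m')$.

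So exceptional pairs are disjoint. Removing one element from each leaves a set $I$ with no exceptional pair and

$$|I|\gg p^{1/2}/\log p.\tag{5}$$

**Step 3: almost orthogonality.**

For $X\ge3$ put

$$S_{m,n}=\sum_{\mathfrak a}a_m(\mathfrak a)a_n(\mathfrak a)\exp(-|\mathfrak a|/X).$$

We claim that there is a constant $c$ such that, for $m\ne n$ in $I$,

$$S_{n,n}\ll X(\log X)^{16d^2},\qquad S_{m,n}\ll H^cX^{3/4}.\tag{6}$$

For the first bound, take $s=1+1/\log X$. Since $\exp(-u)\ll u^{-s}$, we have $S_{n,n}\ll X^s\zeta_K(s)^{16d^2}$, as required.

For the second, put $Q=N|P(m)P(n)|=H^{O(1)}$. The field $K_{m,n}$ has bounded degree and is unramified outside $Q$. So its discriminant is $H^{O(1)}$.

The representations $\pi_m,\pi_n$ are unramified outside $Q$. By strong multiplicity one, their fields of rationality lie in $E_0$. The local Langlands correspondence is $\operatorname{Aut}(\mathbb C)$-equivariant on inertia. So Lemma 3.3 bounds their conductor exponents at every finite place, including those above $\ell$. By [Ra] and [BH], the conductor of $L(s,\Pi_m\times\Pi_n)$ is $H^{O(1)}$. Its gamma factors belong to a fixed finite set.

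This Rankin–Selberg $L$-function is entire, because $\Pi_m\not\cong\Pi_n^\vee$ and the central characters are trivial. It has the usual functional equation and finite order in vertical strips (see [GS]). The Phragmén–Lindelöf principle gives

$$L(s,\Pi_m\times\Pi_n)\ll\big(H(1+|s|)\big)^{O(1)}\qquad(\operatorname{Re}s\ge3/4).$$

Let $\mathfrak r\nmid Q$. The places of $K_{m,n}$ of degree one over $\mathfrak r$ correspond to pairs of $k_{\mathfrak r}$-points of $\mathcal C_{\mathfrak r}$ above $(m,n)$. So the coefficient of $|\mathfrak r|^{-s}$ in the product of the Euler factors above $\mathfrak r$ is $a_m(\mathfrak r)a_n(\mathfrak r)$. All Satake parameters above $\mathfrak r$ have absolute value 1, by (2). Hence

$$\sum_{\mathfrak a}\frac{a_m(\mathfrak a)a_n(\mathfrak a)}{|\mathfrak a|^s}=L(s,\Pi_m\times\Pi_n)\prod_{w\mid Q}L_w(s,\Pi_m\times\Pi_n)^{-1}\prod_{\mathfrak r\nmid Q}\big(1+O(|\mathfrak r|^{-2\operatorname{Re}s})\big).$$

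The factors of the last product are polynomials in $|\mathfrak r|^{-s}$, and that product is holomorphic and bounded for $\operatorname{Re}s\ge3/4$. Each $L_w^{-1}$ is a product of at most 16 factors $1-\alpha|w|^{-s}$ with $|\alpha|\le|w|$ [JS]. So the product over $w\mid Q$ is bounded by $H^{O(1)}$ in this region. Now integrate against $\Gamma(s)X^s$ and move the contour to $\operatorname{Re}s=3/4$. This proves (6).

**Step 4: the contradiction.**

Fix an integer $k\ge20(c+1)$ and take $X=p^k$, so that $H^{c+1}X^{3/4}\le X$. The vectors

$$v_n=\big(a_n(\mathfrak a)\exp(-|\mathfrak a|/2X)\big)_{\mathfrak a}\qquad(n\in I)$$

have Gram matrix $(S_{m,n})$. Its largest eigenvalue is at most its largest absolute row sum. So by (6), every finitely supported real vector $\xi$ satisfies

$$\sum_{n\in I}\langle v_n,\xi\rangle^2\ll X(\log X)^{16d^2}\|\xi\|^2.$$

If $\mathfrak a$ is a product of $k$ distinct primes of $R$, put $\xi(\mathfrak a)=\exp(|\mathfrak a|/2X)\prod_{\mathfrak r\mid\mathfrak a}\eta_{\mathfrak r}$. Otherwise put $\xi(\mathfrak a)=0$. Then $\|\xi\|^2\ll|R|^k$.

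The inner product $\langle v_n,\xi\rangle$ is the $k$-th elementary symmetric function of the nonnegative numbers $u_n(\mathfrak r)$, $\mathfrak r\in R$. By (4) it is $\gg|R|^k$. Therefore

$$|I|\ll p^k|R|^{-k}(\log p)^{16d^2}\ll(\log p)^{k+16d^2}.$$

For large $p$ this contradicts (5). ∎

## 4. The bad cusp produces ordinary fibres

Let $F$ be a finite extension of a completion of $K$ above $\ell$. Call $x\in U(F)$ *multiplicative* if $L_x$ is not potentially crystalline. Use the same word for points mapping to $x$.

**Proposition 4.1.** *The multiplicative points form an open subset of $U(F)$. This subset is nonempty if a bad cusp is $F$-rational. If $x$ is multiplicative, every lift of $\rho_x$, over any finite extension of $F$, has the second form in (1) and is nonsplit.*

*Proof.* By Petrov's theorem [Pe], a geometrically irreducible local system on $U_F$ is de Rham after twisting by a character. So $\operatorname{End}L$ is de Rham, and so is its summand $L\cong\bigwedge^2L$. View $L$ as a $\mathbb Q_\ell$-local system. The Hodge–Tate weights of $L_x$ do not depend on $x$ [LZ].

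We first record a closedness property.

> $(*)$ A uniform limit of de Rham representations $G_F\to \mathrm{GL}_b(\mathbb Z_\ell)$ with fixed Hodge–Tate weights is de Rham with those weights. If they are all potentially crystalline, so is the limit.

Indeed, de Rham representations are potentially semistable. The traces of inertia on $D_{\rm pst}$ are Frobenius-invariant, so they lie in $\mathbb Q_\ell$. By Lemma 3.3, all the representations become semistable over a single finite extension. Over that extension, the semistable and crystalline loci of given weights are Zariski closed in the generic fibre of the framed deformation space [Ki, 2.7.6, 2.7.7]. This proves $(*)$.

*Openness.* The isomorphism class of a lattice in $L_x$ modulo $\ell^j$ is locally constant in $x$, by Krasner's lemma. So $(*)$ shows that the non-multiplicative points form a closed set.

*Existence.* Let $z$ be a parameter at an $F$-rational bad cusp. We have $G_{F((z))}=\hat{\mathbb Z}(1)\rtimes G_F$. The Kummer cocycle $\kappa(a)$ of $a\in F^\times$ defines a section $s_a$ of this group.

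Any finite étale cover of $U_F$ is split, on a small punctured disc, by extending constants and adjoining a root of $z$. Let $x_j$ be the point near the cusp with $z(x_j)=a\ell^{j!}$. It follows that, after conjugation, $L_{x_j}$ converges uniformly to $L\circ s_a$.

By (1), $L\circ s_a$ has constituents $\varepsilon,1,\varepsilon^{-1}$. So by $(*)$, all Hodge–Tate weights of $L$ lie in $\{-1,0,1\}$. This conclusion holds for any $F$, since we may enlarge $F$ to prove it.

Moreover, $L\circ s_a$ contains an extension of $1$ by $\varepsilon$ with class

$$b_0+b_1\kappa(a)\in H^1(G_F,E_0(1))=\widehat{F^\times}\otimes_{\mathbb Z_\ell}E_0.$$

Here $b_0$ and $b_1\in E_0^\times$ do not depend on $a$. Such an extension is potentially crystalline only if its class has valuation zero. Choose $a$ so that the valuation is nonzero. By $(*)$, $x_j$ is multiplicative for large $j$.

*Shape.* Let $x$ be multiplicative. The monodromy operator is a nonzero derivation of the semisimple Lie algebra $D_{\rm pst}(L_x)$. So it equals $\operatorname{ad}v$ for a unique $v\ne0$. This $v$ is Galois-invariant, is killed by monodromy, and satisfies $\varphi v=\ell^{-1}v$. It lies in $\mathrm{Fil}^{-1}$ by the bound on the weights.

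Thus $v$ defines an embedding $\mathbb Q_\ell(1)\hookrightarrow L_x$. Its image is nilpotent because $\varepsilon^2\neq1$. This gives the shape (1). A split extension would be potentially crystalline. ∎

## 5. Proof in case (a)

We use the Fontaine–Mazur conjecture over $\mathbb Q$ in the following known form. For odd $\ell$, an irreducible odd representation $G_{\mathbb Q}\to \mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ that is unramified almost everywhere and de Rham with distinct Hodge–Tate weights is modular. This is the work of many authors, completed in [Pa] for $\ell\ge5$ and in [Zh] for $\ell=3$; see [Th, §1].

**The tower.** Put a bad cusp at $\infty$. By Proposition 4.1, after an affine change of coordinate over $\mathbb Q$, every point of $\mathbb Z_\ell$ lies in $U(\mathbb Q_\ell)$ and is multiplicative.

Let $s:G_{\mathbb Q}\to\pi_1(U)$ be a rational tangential section at $\infty$. Put $\Delta=\Delta_U$, $\Delta_0=\Phi(\Delta)$ and $\Delta_1=\Phi(\Delta_0)$. Let $V_i$ correspond to $\Delta_i\rtimes s(G_{\mathbb Q})$.

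The obstruction to lifting $\rho$ is a class in $H^2(\pi_1(U),\mathbb Z/2)$. The groups $\Delta$ and $\Delta_0$ are free, and the restriction $H^1(\Delta,\mathbb Z/2)\to H^1(\Delta_0,\mathbb Z/2)$ is zero. By Hochschild–Serre, the obstruction on $V_0$ therefore comes from $H^2(G_{\mathbb Q},\mathbb Z/2)$. It vanishes because $\rho\circ s$ lifts, by (1). We obtain a tower over $\mathbb Q$ with $C=V_1$ and $h$ the map to $U$.

Since the punctures are rational, $G_{\mathbb Q}$ acts trivially on $\Delta/\Delta_0$. This is the Frattini quotient of the finite 2-group $\Delta/\Delta_1$, so $G_{\mathbb Q}$ acts on $\Delta/\Delta_1$ through a 2-group. Thus the monodromy group of $h$ is a 2-group. For generic $(m,n)$, the field $K_{m,n}$ is therefore obtained from $\mathbb Q$ by successive quadratic extensions.

**Automorphy.** Let $(m,n)$ be generic, with $m$ large and positive. By Tate's theorem $H^2(G_{\mathbb Q},\mathbb Q/\mathbb Z)=0$. So the fibre of $\rho$ at $m\in U(\mathbb Q)$ is the projectivization of a representation $\tau$ of $G_{\mathbb Q}$ with $\varepsilon\det\tau$ of finite order. Then $M_m$ is a finite order twist of $\tau|_{G_{K_m}}$.

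It follows that $\tau$ is irreducible and unramified almost everywhere. By Proposition 4.1 it is de Rham with weights $\{0,1\}$. Complex conjugation at $m$ is conjugate to complex conjugation at a real tangential point at $\infty$. By (1) its image under $\rho$ is nontrivial, so $\tau$ is odd.

Hence $\tau$ comes from a newform of weight 2. Quadratic base change, twisting and local-global compatibility show that $M_m|_{G_{K_{m,n}}}$ is $N$-automorphic. The base change is cuspidal because this representation is irreducible.

Theorem 3.1 now applies. All primes of $\mathbb Q$ have degree one, so Proposition 2.4 finishes the proof. ∎

## 6. Proof in cases (b) and (c)

In case (b) we may assume that $K$ is imaginary CM, by adjoining an imaginary quadratic field unramified at $\ell$.

### 6.1. Three quoted theorems

A two-dimensional $\ell$-adic representation is *ordinary of weight zero* if at each place above $\ell$ it is upper triangular, with diagonal $(1,\varepsilon^{-1})$ on an open subgroup of inertia. Such a representation is potentially semistable.

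**(MB)** (Moret-Bailly; see [BLGGT, Prop. 3.1.1].) *Let $Y/\mathbb Q$ be smooth and geometrically connected. For finitely many places $v$, fix a finite Galois extension $F_v/\mathbb Q_v$ and a nonempty, open, Galois-stable set $\Omega_v\subset Y(F_v)$. Then there is a Galois number field $F$ with these completions, and a point of $Y(F)$ lying in $\Omega_v$ at every place above each $v$. One can take $F$ linearly disjoint from any given number field.*

We always prescribe $F_\infty=\mathbb R$, so that $F$ is totally real. For a $K$-variety, we apply (MB) to its Weil restriction and obtain a point over $KF$.

**(DT)** [DT, main theorem]. *Let $F$ be totally real and $\ell$ odd. Let $\tau:G_F\to \mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ be irreducible, unramified almost everywhere and ordinary of weight zero, with determinant $\varepsilon^{-1}$. Suppose $\bar\tau^{ss}=\chi_1\oplus\chi_2$, with $\chi_1/\chi_2$ nontrivial on $G_{F(\zeta_\ell)}$. Then $\tau$ is automorphic of weight zero.*

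For the third theorem, call a two-dimensional linear or projective mod $\ell$ representation of $G_F$ *good* if:

* it is absolutely irreducible on $G_{F(\zeta_\ell)}$, and $[F(\zeta_\ell):F]=\ell-1$;
* some prime $r_0\equiv1\pmod\ell$ splits completely in $F$, and at each place above $r_0$ the representation is unramified, with projective Frobenius nontrivial and semisimple.

**(AL)** *Let $F$ be imaginary CM and $\ell\ge7$. Let $\tau$ be unramified almost everywhere and ordinary of weight zero. Suppose $\bar\tau$ is good and comes from an $\iota$-ordinary regular algebraic cuspidal $\pi$. Then $\tau$ comes from a cuspidal representation of weight zero. That representation is unramified at each $w\nmid\ell$ where $\tau$ and $\pi$ are both unramified.*

This is a special case of [ACC+, Thm. 6.1.2], in the form [MT, Thm. 1.3]. Their residual hypotheses hold for the following reasons. Irreducibility implies adequacy for $\ell\ge7$ [GHTT]. The prime $r_0$ shows that $\bar\tau$ is decomposed generic. By Dickson's classification, the projective image has no cyclic quotient of order $\ell-1$, so $\bar\tau$ is scalar on some element outside $G_{F(\zeta_\ell)}$.

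Call a totally real field *sufficiently disjoint* if its Galois closure is linearly disjoint from a certain number field fixed by the preceding choices. By Chebotarev, composing with a sufficiently disjoint field preserves goodness. It also preserves the image of any given finite Galois representation.

### 6.2. A base point

Let $G$ be the image of $(\bar\rho,\bar\varepsilon)$ on $\pi_1(U)$. Use (MB) to find $x_0\in U(KF)$ satisfying the following local conditions.

* It is multiplicative at every place above $\ell$. This is possible by Proposition 4.1.
* Every conjugacy class of $G$ occurs as a Frobenius class of $x_0$. To arrange this, use Chebotarev on $\mathcal U$ to realize the classes at points over distinct large prime fields. Require these primes to split in $F$, and prescribe the reductions of $x_0$.
* In case (c), $\rho_{x_0}$ is nontrivial on each complex conjugation.
* In case (b), fix a nontrivial semisimple $\gamma\in\bar\rho(\Delta_U)$. Fix a further large prime $r_0$ that splits completely in the field of constants of the $G$-cover, which contains $K(\zeta_\ell)$. Require $r_0$ to split in $F$, and $x_0$ to have Frobenius conjugate to $\gamma$ at all places above $r_0$. Such local points exist by Weil's bound.

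Replace $K$ by $KF$. A subgroup meeting every conjugacy class is the whole group, so $x_0$ gives a surjection $G_K\to G$. In case (b), $\bar\rho_{x_0}$ is therefore good. In case (c), it satisfies the residual hypothesis of (DT).

The obstruction in $\operatorname{Br}(K)[2]$ to lifting $\rho_{x_0}$ vanishes at the infinite places. We kill it by composing $K$ with a sufficiently disjoint totally real field, chosen to give even local degrees at the finitely many places where the obstruction is nonzero.

Let $\tau$ be a lift. Lemma 2.1 gives $V_0$, $V_1$, $M$ and a point $x_1\in V_1(K)$ above $x_0$. The reduction of $M$ is the constant representation $\bar\tau$.

### 6.3. Automorphy of the fibres

**Proposition 6.1.** *After replacing $K$ by its composite with a totally real field, there is an $N$ with the following property. Let $F$ be totally real and sufficiently disjoint, and let $x\in V_1(KF)$ be multiplicative at all places above $\ell$. Then $M_x$ is $N$-automorphic.*

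*Proof.* By Proposition 4.1, $M_x$ is ordinary of weight zero. It is also irreducible. Indeed, by that proposition a rank one subrepresentation would have finite order at all places above $\ell$. It would then have finite order by class field theory, contradicting purity.

In case (c), apply (DT) and local-global compatibility for Hilbert modular forms.

In case (b) we use Taylor's method [Ta], arranged so that one auxiliary abelian variety serves for every $F$.

*An elliptic curve.* Choose an elliptic curve $J/\mathbb Q$ with good reduction at $\ell$ and surjective mod 3 representation. A curve of conductor 11 or 37 will do. The conjugates of complex conjugation generate $\mathrm{GL}_2(\mathbb F_3)$, so this representation stays surjective over every totally real field. By [FLS, Thm. 3], $J$ is modular over every totally real field. By quadratic base change it is automorphic over every CM field.

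By Serre's open image theorem, we can choose a prime $\ell'\ge7$, $\ell'\ne\ell$, of good ordinary reduction for $J$, such that $J[\ell']$ has full image over the Galois closure of $K$. Then $H^1(J,\mathbb F_{\ell'})$ is good over $K$.

*An abelian variety.* Choose a totally real field $D$, unramified at $\ell\ell'$, with a prime $\lambda\mid\ell$ whose residue field is a field of definition of $\bar\tau$. Choose $\lambda'\mid\ell'$. Consider polarized Hilbert–Blumenthal abelian varieties $A$ for $\mathcal O_D$, with symplectic isomorphisms

$$H^1(A,\mathbb Z_\ell)/\lambda\cong\bar\tau,\qquad H^1(A,\mathbb Z_{\ell'})/\lambda'\cong H^1(J,\mathbb F_{\ell'})\otimes\mathcal O_D/\lambda'.$$

Their moduli space over $K$ is a twisted Hilbert modular variety, which is smooth and geometrically connected [Ta, §1]. Over large enough local fields above $\ell$ and $\ell'$, the points with good ordinary reduction form a nonempty open set: tensor an ordinary elliptic curve with $\mathcal O_D$.

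By (MB), after a sufficiently disjoint extension, there is such an $A$ over $K$ with good ordinary reduction above $\ell\ell'$. Let $N$ be divisible by $\ell\ell'$ and by the primes of bad reduction of $A$ and $J$.

*Two applications of (AL).* Let $F$ be sufficiently disjoint. Both residual representations are good over $KF$. Applying (AL) at $\ell'$, with $J$ as the source of automorphy, shows that $H^1(A)_{\lambda'}$ comes from a cuspidal $\pi_A$ over $KF$. This $\pi_A$ is unramified outside $N$, and also above $\ell$.

Embed $D$ in $\overline{\mathbb Q}_\ell=\mathbb C$ through $\lambda$, compatibly with $\bar\tau$. After conjugating $\pi_A$, its Hecke eigenvalues at these unramified places are the Frobenius traces of $A$ [HLTT]. Above $\ell$ they are $\lambda$-adic units, because $A$ is ordinary there. So $\pi_A$ is $\iota$-ordinary, and its $\ell$-adic representation lifts $\bar\tau$. Now apply (AL) at $\ell$ to $M_x$. ∎

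### 6.4. A pencil of automorphic fibres

Choose a smooth connected affine curve $C_0$ in $\operatorname{Res}_{K/\mathbb Q}V_1$ through the rational point $x_1$. It is geometrically connected. The induced map $C=C_{0,K}\to V_1$ has nonzero derivative at $x_1$, so it is nonconstant.

Let $K^\sharp\supset K$ be a Galois number field such that disjointness from it suffices in Proposition 6.1. Let $\Sigma$ consist of $\infty$, $\ell$, and finitely many primes whose Frobenius classes exhaust $\operatorname{Gal}(K^\sharp/\mathbb Q)$. A number field in which all places of $\Sigma$ split completely is totally real and sufficiently disjoint.

Let $\Omega_\ell\subset C_0(\mathbb Q_\ell)$ be a neighbourhood of $x_1$ whose points are multiplicative at all places of $K$ above $\ell$. For the other $v\in\Sigma$, put $\Omega_v=C_0(\mathbb Q_v)$.

Apply (MB) repeatedly, removing the points already found. This gives a reduced divisor $Z$ on $C_0$, of arbitrarily large degree, that splits into points of $\Omega_v$ for every $v\in\Sigma$. By Riemann–Roch, $Z$ is the zero divisor of a function $\phi$ on the compactification of $C_0$. By the implicit function theorem, $\phi^{-1}(a)$ splits in the same way whenever $a\in\mathbb Q$ is small at every $v\in\Sigma$.

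Let $b$ be a high power of the product of the primes in $\Sigma$, and put $h=1/\phi-1/b$. Then

$$h^{-1}(n)=\phi^{-1}\big(b/(bn+1)\big),$$

so these fibres split into points of $\Omega_v$ for all large integers $n$. Shrink $C_0$ so that $h$ defines a tower. Take $\mathcal C$ to be the base change of a model of $C_0$, and let $N$ be divisible by the primes in $\Sigma$.

For a generic pair of large integers, $K_{m,n}=KF$ with $F$ completely split at $\Sigma$. So Proposition 6.1 verifies the hypothesis of Theorem 3.1. We obtain a number field $E$ containing $\theta(y)$ for every point $y$ of $\mathcal C$ over a prime field.

### 6.5. Primes of higher degree

Let $\mathfrak r\nmid N$ be any prime of $K$, lying above $r$, and let $y\in\mathcal C_{\mathfrak r}(k_{\mathfrak r})$. Apply (MB) to $C_0$ with the conditions at $\Sigma$ and one more. At $r$, prescribe the completion $K_{\mathfrak r}$, and require the point to reduce to a conjugate of $y$.

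We obtain $x\in C(KF)$ that is integral above $r$. It reduces to $y$ at some place $w$ with residue field $k_{\mathfrak r}$. By Proposition 6.1, $M_x$ is $N$-automorphic, attached to some $\pi$.

Let $\sigma$ fix $E$, and let $\tau'$ be the Galois representation attached to ${}^\sigma\pi$ [HLTT]. By §6.4, $\operatorname{Ad}\tau'$ and $\operatorname{Ad}M_x$ have the same traces at almost all degree one places of $KF$. By Chebotarev they have the same character. Evaluating at $\mathrm{Frob}_w$ gives $\sigma\theta(y)=\theta(y)$.

Hence $\theta(y)\in E$, and Proposition 2.4 completes the proof of Theorem A. ∎

## 7. Proof of Corollary B

The geometric monodromy group of $M$ is reductive and contains a nontrivial unipotent element, so it contains $\mathrm{SL}_2$. Thus $\operatorname{Ad}M$ satisfies the hypotheses of Theorem A.

The character $\det M$ has finite geometric order, by [De2, 1.3.4] and specialization. Every $\ell$-adic character of $G_K$ has roots of all orders, up to characters of finite order. So after twisting by a character of $G_K$, we may assume that $\varepsilon\det M$ has finite order.

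The proof of Proposition 2.4 gives a finite étale cover $W\to U$ on which a lift of the projectivization of $M$ is a summand of the first cohomology of an abelian scheme. This lift differs from $M|_W$ by a character of finite order. Enlarge $W$ to kill that character, and take the Weil restriction of the abelian scheme to $U$. ∎
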